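\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cS}{\mathcal{S}}

\title{Repeated loss and recovery of the Gibbs property\\ in lattice Ising and Widom-Rowlinson models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Under independent spin flips, a low-temperature Ising measure in a magnetic field can lose the Gibbs property and recover it later. It has been an open question whether these transitions are sharp on the lattice, that is, whether the non-Gibbsian times form an interval. We show that in general they do not. In every dimension $d\ge2$, and for suitable fields, the nearest-neighbor Ising model and the soft-core Widom-Rowlinson model lose the Gibbs property under symmetric flips, recover it, and lose it again. For the Ising model in dimensions two, three and four the number of such alternations can be arbitrarily large. For biased flips this is true for both models in all dimensions $d\geq2$, and re-entrance also occurs in zero initial field.
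\end{abstract}

\section{Introduction}

A Gibbs measure that is subjected to a stochastic dynamics for a finite time need not remain Gibbs. Van Enter, Fern\'andez, den Hollander and Redig \cite{EFHR02} discovered this for the low-temperature Ising model on $\Z^d$, already under independent spin flips. As for renormalized measures \cite{EFS93}, conditional probabilities become discontinuous because of a hidden phase transition. Here it takes place in the system at time zero, conditioned on a suitable configuration at time $t$. In zero field the evolved measure is Gibbs at small times and non-Gibbs at large times. In a field they found regimes with times $t_0\le t_1<t_2\le t_3$ such that the measure is Gibbs before $t_0$, non-Gibbs between $t_1$ and $t_2$, and Gibbs after $t_3$; see also the review \cite{ERV08}. The remaining times were left undecided. The basic open question is whether the transitions are \emph{sharp}, that is, whether the non-Gibbsian times form an interval.

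The tractable relatives of the model suggest that they do. Transitions are sharp in the Curie-Weiss model (see \cite{KL07} and the discussion in \cite{EFHR10}) and in the mean-field Potts model studied in \cite{KM20}. A loss followed by one recovery has also been found on trees \cite{EEIK12,BKS26}. The asymmetric hard-core Widom-Rowlinson model loses the Gibbs property immediately and recovers it at an explicit time, both in the continuum \cite{JK17} and on the lattice \cite{KK20}. For the soft-core lattice model, Kissel and K\"ulske \cite{KK20} proved short-time Gibbsianness and, in the symmetric case, a loss at large times. They conjectured that this loss occurs at a sharp time.

The present paper shows that on the lattice the answer is in general negative, and that there is not even a bound on the number of transitions. Our examples need either a magnetic field or a bias in the dynamics. They do not decide the conjecture of \cite{KK20}, which concerns the case where both are absent.

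The mechanism is geometric. At low temperature and in a suitable range of times, the most likely pasts of a configuration $\eta$ differ from $\eta$ only at isolated pluses, which we call points, and on small tree-shaped clusters of minuses, which we call islands. Adjacent points and islands exclude each other. A hidden phase transition requires an infinite network in which the energy gains of the two kinds are in balance. An island of three sites touches at most three points. Such islands can therefore be balanced only for a short while after they become favorable, and then the Gibbs property returns until larger islands take over. For a particular field, an island of three sites together with its three points forms a unit whose energy gain is small and does not change with time. These units can act as weak joints between long chains of four-site islands, and each chain length then produces a non-Gibbsian window of its own.

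Several ingredients have a history. The reduction to the constrained model at time zero is from \cite{EFHR02}. Degenerate local excitations at special field values underlie the relation between the antiferromagnet and the hard-core gas \cite{DKS85}, Shlosman's Czech models \cite{Sh86}, and the high-field pathologies of \cite{EFK95}. Non-monotone behavior on specially constructed graphs appears in \cite{BHW99,DSS23}. Certifying ground states by flows is classical \cite{PR75}. We also use disagreement percolation \cite{vdB93} and Zahradn\'{\i}k's form of Pirogov-Sinai theory \cite{Z84}. To our knowledge, the new elements are the bounds on the geometry of \emph{all} conditionings, the networks, and an adaptive choice of the conditioning which gives coexistence during whole intervals of time.

The paper is organized as follows. Section~\ref{sec:setup} contains the models and the results. Theorem~\ref{thm:one} gives re-entrance for both models in all dimensions, Theorem~\ref{thm:many} gives arbitrarily many transitions for the Ising model, and Theorem~\ref{thm:biased} treats biased flips. They rest on two static results, Theorems~\ref{thm:reg} and~\ref{thm:sing}, which are proved in Section~\ref{sec:static}. Section~\ref{sec:dyn} transfers them to the time-evolved measures.

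\section{Setup and main results}\label{sec:setup}

\subsection{The soft-core Widom-Rowlinson model and the Ising model}

Let $d\ge2$, let $e_1,\dots,e_d$ be the unit vectors of $\Z^d$, and write $i\sim j$ for nearest neighbors. The \emph{soft-core Widom-Rowlinson model} has single-site space $E=\{-1,0,1\}$, configuration space $\Omega=E^{\Z^d}$ and formal Hamiltonian
\begin{equation}\label{eq:model}
\beta\sum_{\{i,j\}:\,i\sim j}\one(\omega_i\omega_j=-1)-\sum_i\big(\log(\lambda)\,\omega_i^2+h\omega_i\big),
\end{equation}
where $\beta,\lambda>0$ and $h\in\mathbb R$. Sites with $\omega_i=0$ are called empty. Taking $E=\{-1,1\}$ instead gives the \emph{Ising model} with coupling $\beta/2$ and field $h$. In both cases $\gamma=(\gamma_\Lambda)_{\Lambda\Subset\Z^d}$ denotes the specification defined by \eqref{eq:model}. A probability measure on $\Omega$ is called \emph{Gibbs} if it is admitted by some quasilocal specification, that is, by one whose kernels are continuous in the boundary condition. Otherwise it is \emph{non-Gibbs}.

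\subsection{Time-evolution and re-entrance}

Independently at all sites, a plus turns into a minus at rate $r_+>0$ and a minus turns into a plus at rate $r_->0$. Empty sites stay empty. With $r=r_++r_-$, the single-site kernel is given by
\[
p_t(\pm1,\mp1)=\frac{r_\pm}{r}(1-e^{-rt})=1-p_t(\pm1,\pm1),\qquad p_t(0,0)=1 .
\]
The flips are \emph{symmetric} if $r_+=r_-=1$. For an initial measure $\mu$ admitted by $\gamma$, we write $\mu_t$ for the law at time $t$.

\begin{definition}
The model is \emph{$n$-fold re-entrant} if there are time intervals $I_1<I_2<\dots<I_{2n+1}$ of positive length such that, for every $\mu$ admitted by $\gamma$, the measure $\mu_t$ is non-Gibbs for all $t\in I_1\cup I_3\cup\dots\cup I_{2n+1}$ and Gibbs for all $t\in I_2\cup I_4\cup\dots\cup I_{2n}$. For $n=1$ we simply say \emph{re-entrant}.
\end{definition}

The transitions of a re-entrant model are not sharp.

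\begin{theorem}\label{thm:one}
Let $d\ge2$, let the flips be symmetric, and let $\frac13-\frac1{96d}<\theta<\frac13$. There is $\beta_0$ such that for $\beta\ge\beta_0$ and $h=\theta\beta$ the Ising model and the soft-core Widom-Rowlinson model with any $\lambda>0$ are re-entrant.
\end{theorem}

\begin{theorem}\label{thm:many}
Let $d\in\{2,3,4\}$ and let the flips be symmetric. For every $n$ there is $\theta_n<\frac13$ with the following property. If $\theta_n<\theta<\frac13$ and $\beta$ is large enough, then the Ising model with $h=\theta\beta$ is $n$-fold re-entrant.
\end{theorem}

The evolved Ising measure in Theorem~\ref{thm:many} is Gibbs at small and at large times \cite{EFHR02}, so it makes at least $2n+2$ transitions. In both theorems the intervals have the form $[e^{-\beta s},e^{-\beta s'}]$, with $s>s'$ independent of $\beta$.

\begin{theorem}\label{thm:biased}
\begin{enumerate}
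\item[(i)] Theorems~\ref{thm:one} and~\ref{thm:many} remain true if the field is $h=0$ and the rates are $r_+=1$, $r_-=e^{-4\theta\beta}$.
\item[(ii)] For all $d\ge2$ and $n$ there is $\theta>0$ such that, for large $\beta$, $h=\theta\beta$, $r_+=e^{-4d\beta}$ and $r_-=1$, the Ising model and the soft-core Widom-Rowlinson model with any $\lambda>0$ are $n$-fold re-entrant.
\end{enumerate}
\end{theorem}

\subsection{The constrained first-layer model}

Fix $\eta\in\Omega$ and $a,b\in\mathbb R$. The \emph{constrained model} lives on the configurations $\sigma$ with $|\sigma_i|=|\eta_i|$ for all $i$. We call $i$ \emph{flipped} if $\sigma_i\ne\eta_i$. The formal Hamiltonian is $\beta H^\eta$, where
\begin{equation}\label{eq:H}
H^\eta(\sigma)=\sum_{\{i,j\}:\,i\sim j}\one(\sigma_i\sigma_j=-1)+(2d-a)\sum_{i:\,\eta_i=1}\one(\sigma_i\neq\eta_i)+(2d-2+b)\sum_{i:\,\eta_i=-1}\one(\sigma_i\neq\eta_i).
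\end{equation}
It describes the system at time zero given the configuration $\eta$ at time $t$ if
\begin{equation}\label{eq:ab}
a=2d-\frac{u_+}{\beta},\qquad b=\frac{u_-}{\beta}-2d+2,\qquad u_\pm=\pm2h+\log\frac{p_t(\pm1,\pm1)}{p_t(\mp1,\pm1)} .
\end{equation}
The intensity $\lambda$ does not enter.

\begin{definition}
The pair $(a,b)$ is \emph{regular} if there are a neighborhood of $(a,b)$ and $\beta_0$ such that, for all parameters in this neighborhood and all $\beta\ge\beta_0$, the constrained model has a unique Gibbs measure for every $\eta\in\Omega$. It is \emph{singular} if instead, for all such parameters and $\beta$, there is $\eta\in\{-1,1\}^{\Z^d}$ with several Gibbs measures.
\end{definition}

Both properties define open sets. Regularity depends on the choice of $E$, and singularity does not. Throughout, we put
\[
w_k=2-kb,\qquad n_\ell=(2d-1)\ell+1 .
\]

\begin{theorem}\label{thm:reg}
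The following pairs $(a,b)$ are regular.
\begin{enumerate}
\item[(i)] For both models, $(4\delta,\frac23-3\delta)$ with $0<\delta<\frac1{24d}$.
\item[(ii)] For both models, $(a,\frac4{2k+1})$ with an integer $k\ge1$ and $0<a<\frac1{2dk(2k+1)}$.
\item[(iii)] For the Ising model with $d\le4$, the pairs with $a>0$ and $a+b=\frac23$ for which $w_4/a$ is an irrational number in $(0,\frac1{2d-1})$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:sing}
There is $\ell_0=\ell_0(d)$ such that the following holds. Define functions $U,D$ of $(a,b)$, together with side conditions, in one of two ways:
\begin{enumerate}
\item[$(\mathsf G_k)$] $k\ge3$, $U=a$ and $D=w_k$, with the conditions $w_k>0>w_{k+1}$;
\item[$(\mathsf T_\ell)$] $\ell\ge\ell_0$, $U=3a-w_3$ and $D=n_\ell w_4-\ell a$, with the conditions $w_4>0>w_5$, $D<w_4$, $dD<a$.
\end{enumerate}
Call $(a,b)$ a \emph{balance point} if $0<a<1$, the side conditions hold, and $dD=U>0$. Then every balance point has a neighborhood in which all pairs with $dD>U$ are singular.
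\end{theorem}

\section{Proofs for the constrained model}\label{sec:static}

\subsection{Ground states and uniqueness}

A configuration is \emph{optimal in $\Lambda$} if no change inside $\Lambda$ lowers $H^\eta$. It is a \emph{ground state} if it is optimal in every finite set.

\begin{lemma}\label{lem:unique}
Suppose that at $(a,b)$ no $\eta\in\Omega$ has two ground states which differ at all sites of an infinite connected set. Then $(a,b)$ is regular.
\end{lemma}

\begin{proof}
Put $\Lambda_R(i)=i+[-R,R]^d$. There is $R$ such that, whatever $\eta$ is, no two configurations that are optimal in $\Lambda_R(0)$ differ along a path from $0$ to the boundary of this box. Otherwise a subsequential limit as $R\to\infty$ would contradict the assumption. In the rest of the proof, optimality refers to $(a,b)$.

Changes inside $\Lambda_R(0)$ produce only finitely many energy differences. Let $g>0$ be the smallest positive one, and let $a',b'$ be within $g/(2|\Lambda_R(0)|)$ of $a,b$. In the model with parameters $(a',b')$, the conditional probability of not being optimal in $\Lambda_R(i)$, given the spins outside, is at most $\varepsilon=2^{|\Lambda_R(0)|}e^{-\beta g/2}$.

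Sample two configurations independently from two Gibbs measures of this model. At each site $i$ of an infinite self-avoiding path of disagreement, one of them is not optimal in $\Lambda_R(i)$. Any $m$ sites contain at least $m/(4R+3)^d$ sites at mutual sup-distance larger than $2R+1$. Hence the probability that an infinite path of disagreement starts at a given site is at most $(2d)^m(2\varepsilon)^{m/(4R+3)^d}$ for every $m$. For large $\beta$ it is therefore zero. By \cite[Theorem 1]{vdB93}, two Markov fields with the same specification are equal if independent samples almost surely have no infinite path of disagreement.
\end{proof}

From now on let $0<a<1$ and $b>0$.

\begin{definition}
A \emph{point} of $\eta$ is a site with $\eta_i=1$ all of whose $2d$ neighbors have $\eta_j=-1$. Its \emph{weight} $w$ is $a$. An \emph{island} is a finite connected component $C$ of $\{\eta=-1\}$ which induces a tree and has weight
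\[
w(C):=2-v(C)-b|C|\ge0 ,
\]
where $v(C)$ is the number of bonds from $C$ to empty sites. Points and islands are called \emph{objects}. The \emph{contact graph} joins a point to an island if it is a neighbor of a site of the island.
\end{definition}

The contact graph is bipartite and has bounded degree. By \eqref{eq:H}, flipping a finite independent set of objects in $\eta$ lowers the energy by its total weight.

\begin{lemma}\label{lem:gs}
The flipped sites of a ground state form the union of an independent set of objects.
\end{lemma}

\begin{proof}
Let $i$ be flipped with $\eta_i=1$. If some neighbor had $\sigma_j\ne-1$, then restoring $i$ would change the energy by at most $-(2d-a)+2d-1<0$. So all neighbors have $\sigma_j=-1$. If one of them had $\eta_j=1$, then restoring both $i$ and $j$ would change the energy by at most $-2(2d-a)+2(2d-1)<0$. Thus $i$ is a point without flipped neighbors.

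Now let $C$ be a finite connected set of flipped sites with $\eta=-1$, and let $e(C)$ be the number of bonds inside $C$. There are $2d|C|-2e(C)$ bonds leaving $C$, so restoring $C$ changes the energy by
\[
2-b|C|-2\big(e(C)-|C|+1\big)-\sum_{i\in C,\ j\notin C,\ i\sim j}(1-\sigma_j).
\]
This must be nonnegative, so $|C|\le2/b$. We may therefore take for $C$ a whole component of the flipped set. Nonnegativity forces $C$ to be a tree with no neighbor of spin $-1$. Its neighbors are not flipped, so $C$ is a component of $\{\eta=-1\}$. The displayed quantity is then $w(C)$.
\end{proof}

\begin{lemma}\label{lem:hall}
If $(a,b)$ is not regular, then the contact graph of some $\eta\in\Omega$ has an infinite connected induced subgraph $\cK$ such that
\begin{equation}\label{eq:hall}
w(\cA)\le w(\Gamma(\cA))
\end{equation}
for each finite $\cA\subset\cK$ consisting only of points or only of islands. Here $\Gamma(\cA)$ is the set of neighbors of $\cA$ in $\cK$, and weights are added over sets.
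\end{lemma}

\begin{proof}
By Lemmas~\ref{lem:unique} and~\ref{lem:gs} there are two ground states, given by independent sets $I$ and $I'$, such that $I\triangle I'$ has an infinite component $\cK$. One of the two sets contains all points of $\cK$, and the other contains all its islands. Say $\cA\subset I$. The neighbors of $\cA$ in $I'$ do not lie in $I$, so they form exactly the set $\Gamma(\cA)$. Replacing them by $\cA$ in $I'$ changes the energy by $w(\Gamma(\cA))-w(\cA)$, which must be nonnegative.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:reg}]
Suppose that $\cK$ as in Lemma~\ref{lem:hall} exists. An island $C$ touches at most $2d|C|$ points. If $v(C)=0$ and $|C|\in\{2,3\}$, it touches at most $|C|$ points. Indeed, all neighbors of $C$ are then pluses, so a point touching $C$ cannot be adjacent to another neighbor of $C$. For a straight island this leaves the two sites that prolong it. For an L-shaped island it leaves the two sites that prolong its arms and the site in its inner corner. By \eqref{eq:hall}, an island of $\cK$ weighs at most $a$ times the number of points it touches.

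(i) Since $b>\frac12$, every island is a single site or has $v(C)=0$ and $|C|\le3$. Single sites weigh at least $1-b>\frac13>2da$, and islands of two sites weigh $\frac23+6\delta>2a$. So all islands of $\cK$ have three sites and weight $9\delta$. As $\cK$ is infinite and connected, for every $m$ it contains $m$ islands which are connected through their points. These touch at most $2m+1$ points, and \eqref{eq:hall} gives $9\delta m\le4\delta(2m+1)$. This fails for $m=5$.

(ii) For $v(C)\in\{0,1\}$ the integer $(2k+1)w(C)=(2-v(C))(2k+1)-4|C|$ is not zero. So every island has $|C|\le k$ and $w(C)\ge\frac1{2k+1}>2dka$. Hence $\cK$ contains no island, which is impossible.

(iii) Put $\rho=w_4/a$. Then $a=\frac{2}{3(4-\rho)}$, so $a$ is smaller than $\frac2{11},\frac{10}{57},\frac{14}{81}$ for $d=2,3,4$ respectively. In each case $(2d-1)a<\frac43$ and $b>\frac25$. Thus islands have at most four sites, and
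\[
w_1=\tfrac43+a>2da,\qquad w_2=\tfrac23+2a>2a,\qquad w_3=3a,\qquad w_4=\rho a .
\]
So $\cK$ contains only islands of three or four sites. By \eqref{eq:hall}, each three-site island in $\cK$ has exactly three neighbors in $\cK$, and no two such islands share a neighbor. Call such an island together with its three points a block. Let $\cK'$ be $\cK$ with all blocks removed. If $\cK'$ were empty, the connected graph $\cK$ would be a single block. So $\cK'$ is not empty.

The inequalities \eqref{eq:hall} also hold within $\cK'$. For sets of points this is clear, because their neighbors are unchanged. For a set $\cA$ of islands, apply \eqref{eq:hall} in $\cK$ to $\cA$ together with the three-site islands of all blocks meeting $\Gamma(\cA)$. Each of these blocks contributes $3a$ to both sides.

Consider a component of $\cK'$. If it is finite, its points and its islands have the same total weight, and $\rho$ is rational. If it is infinite, then for every $m$ it contains $m$ points which are connected through their islands. These touch at most $(2d-1)m+1$ islands, so $m\le\rho((2d-1)m+1)$ for all $m$, and $\rho\ge\frac1{2d-1}$. Both cases contradict the assumption.
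\end{proof}

\subsection{Networks of points and islands}

For the proof of Theorem~\ref{thm:sing} we construct configurations $\eta^\xi\in\{-1,1\}^{\Z^d}$ which depend on \emph{switches} $\xi\in\{0,1\}^{\Z^d}$. The contact graph will consist of \emph{hubs}, indexed by $x\in\Z^d$, and of \emph{links} between neighboring hubs. The link between the hubs $2z$ and $2z+e_2$ is absent if $\xi_z=1$, and all other links are present. We assume that $(a,b)$ is close to a balance point, so that the side conditions hold and $D>0$.

\medskip\noindent\textbf{The network $\mathsf G_k$.}
Let $L=k+1$ and $v_q=Le_q$ for $1\le q\le d$. Put minuses on the sites which have exactly one coordinate not divisible by $L$. The hub $x$ is the point $Lx$, which we also call its \emph{center}. The links are the segments of $k$ minuses between neighboring hubs. If $\xi_z=1$, add a minus at $2Lz+e_1+2e_2$. This turns the link between $2z$ and $2z+e_2$ into a component of $k+1$ sites, which is not an island. All other sites are pluses.

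There are no further points. Indeed, a plus outside $L\Z^d$ has at least two coordinates not divisible by $L$. It has at least two neighbors with the same property, and at most one of them is an added minus.

\medskip\noindent\textbf{The network $\mathsf T_\ell$.}
Let $L=5\ell+5$ and $v_q=Le_q+2e_1+2e_2$. The hub $0$ consists of three points and one island,
\[
P=-e_1-e_2,\qquad Q=0,\qquad P'=e_1+e_2,\qquad T=\{-e_2,\ e_1-e_2,\ e_1\}.
\]
Its \emph{center} is $T$. We also put minuses on an auxiliary set $X$. It consists of $e_2-e_1$, the four neighbors of this site in the $(e_1,e_2)$-plane and, for each $q\ge3$, the sets $\{0,-e_1,P\}+e_q$ and $\{0,e_2,P'\}-e_q$. The set $X$ is connected and has at least five sites, so it is not an island. See Figure~\ref{fig:hub}.

The link from hub $0$ to hub $e_q$ runs along the axis from $P'$ to $P'+Le_q=P+v_q$. It consists of the $\ell$ points $P'+5me_q$, $1\le m\le\ell$, and of the segments of four minuses which emanate from these points in all $2d$ directions. Thus it has $\ell+1$ islands on its axis and $(2d-2)\ell$ dangling islands, $n_\ell$ in total. Translating by $\sum_qx_qv_q$ gives the hub $x$, its set $X$ and its links. If $\xi_z=1$, replace the link between $2z$ and $2z+e_2$ by a single segment of $L-1\ge5$ minuses on its axis. This segment is not an island. All other sites are pluses.

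\begin{figure}[ht]
\[
\begin{array}{ccccccccc}
\cdot&\cdot&\cdot&\cdot&\cdot&\bullet&\cdot&\cdot&\cdot\\
\cdot&\cdot&\cdot&X&\cdot&\bullet&\cdot&\cdot&\cdot\\
\cdot&\cdot&X&X&X&P'&\bullet&\bullet&\bullet\\
\cdot&\cdot&\cdot&X&Q&T&\cdot&\cdot&\cdot\\
\bullet&\bullet&\bullet&P&T&T&\cdot&\cdot&\cdot\\
\cdot&\cdot&\cdot&\bullet&\cdot&\cdot&\cdot&\cdot&\cdot\\
\cdot&\cdot&\cdot&\bullet&\cdot&\cdot&\cdot&\cdot&\cdot
\end{array}
\]
\caption{A hub of $\mathsf T_\ell$ in the $(e_1,e_2)$-plane. The minuses are $T$, $X$ and the link sites $\bullet$. The pluses are $P,Q,P'$ and the small dots.}\label{fig:hub}
\end{figure}

\begin{lemma}\label{lem:geom}
For large $\ell$, the objects of $\eta^\xi$ in the network $\mathsf T_\ell$ are exactly those of the hubs and of the links which are present.
\end{lemma}

\begin{proof}
We first check that the listed sets of minuses are pairwise non-adjacent. This is clear within one link. Links stay within distance four of their axes, and $v_q/L\to e_q$ as $\ell\to\infty$. So for large $\ell$, links without a common hub are far apart, and a hub is far from the other hubs and from the links not attached to it. At hub $0$, the link leaving $P'$ in direction $e_q$ lies in the cone
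\[
\{i:\ (i-P')_q>|(i-P')_{q'}|\text{ for all }q'\ne q\}.
\]
The link leaving $P$ in direction $-e_q$ lies in the opposite cone with apex $P$. These $2d$ cones are pairwise non-adjacent, since $P\le P'$ in each coordinate. The set $T\cup X$ lies in $[-2,2]^d$, so the only link sites that could touch it are on the axes. The coordinates above show that none does, and that $T$ does not touch $X$.

All neighbors of $P,Q,P'$ and of the points on the links are minuses. It remains to exclude further points. A point which touches a straight component of at least two minuses must prolong it. At the free end of a dangling island the prolonging site is not a point, because the next site on the same line is a plus. Here we use that dangling islands have length four and start at least five steps from either end of their link. Only $P,Q,P'$ can be points touching $T$. Finally, no plus has all four of its neighbors in the directions $\pm e_1,\pm e_2$ in $X$.
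\end{proof}

\medskip\noindent\textbf{Loads.}
In both networks we put \emph{loads} $y_e\in[D/2,1]$ on the edges of the contact graph. They are chosen so that the loads at each object other than a center add up to its weight. In $\mathsf G_k$, all loads are $D/2$. In $\mathsf T_\ell$, put
\[
\epsilon=(w_4-D)/\ell=a-(2d-1)w_4>0.
\]
The edge of a dangling island has load $w_4$. Number the islands on the axis of a link by $m=0,\dots,\ell$. The $m$-th island has load $D/2+m\epsilon$ on its backward edge and $D/2+(\ell-m)\epsilon$ on its forward edge. These add up to $w_4$, and the loads at a point of the link add up to $(2d-1)w_4+\epsilon=a$. The edge from $T$ to a point of its hub has load $a$ minus $D/2$ for each link attached to that point. This load is at least $dD/2$.

Let $\deg x$ be the number of links present at hub $x$. The weight of the center of $x$ exceeds the sum of its loads by
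\begin{equation}\label{eq:resid}
U-\tfrac D2\deg x\quad\text{in }\mathsf G_k,\qquad\qquad -\big(U-\tfrac D2\deg x\big)\quad\text{in }\mathsf T_\ell .
\end{equation}

\medskip\noindent\textbf{The energy estimate.}
Write $H=H^{\eta^\xi}$. Let $\sigma^+$ be obtained from $\eta^\xi$ by flipping all islands, and $\sigma^-$ by flipping all points. For any configuration $\sigma$ and any object $o$, put $n_o=1$ if all sites of $o$ are flipped, and $n_o=0$ otherwise. Flipped sites which do not belong to an object with $n_o=1$ are called \emph{stray}, and $N(\sigma)$ is their number. The \emph{sign} of $o$ is $+$ if $o$ is an island with $n_o=1$ or a point with $n_o=0$. Otherwise it is $-$. The sign of a hub is that of its center. An edge is \emph{broken} if its two ends have different signs, and $B(\sigma)$ is the total load of the broken edges.

\begin{lemma}\label{lem:energy}
There is $c_1>0$, uniform in $\xi$ and in a neighborhood of the balance point, with the following property. Let $\sigma$ agree with $\sigma^\pm$ outside a finite set. Let $W$ be the set of hubs of sign $\mp$, and let $\partial W$ be the set of links which are present and join $W$ to its complement. Then
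\begin{align}
H(\sigma)-H(\sigma^\pm)&\ge B(\sigma)+c_1N(\sigma)\pm\sum_{x\in W}\big(\tfrac D2\deg x-U\big),\label{eq:energy}\\
B(\sigma)&\ge\tfrac D2|\partial W| .\label{eq:cut}
\end{align}
\end{lemma}

\begin{proof}
We compute with formal sums of local terms. Let $A_+$ and $A_-$ be the sets of flipped sites with $\eta_i=1$ and $\eta_i=-1$. By \eqref{eq:H},
\[
H(\sigma)-H(\eta)=\sum_{i\in A_+}\Big(-a+\sum_{j\sim i,\ \eta_j=1}\big(1+\one(j\notin A_+)\big)\Big)+\sum_{C}\mathcal E(C)+2\,\big|\{\text{bonds from }A_+\text{ to }A_-\}\big|.
\]
Here $C$ runs over the components of $A_-$, and
\[
\mathcal E(C)=b|C|-2+2\big(e(C)-|C|+1\big)+2\,\big|\{\text{bonds from $C$ to other sites with }\eta=-1\}\big| .
\]
A site of $A_+$ contributes $-a$ if it is a point, and at least $1-a$ otherwise. If $C$ is an island, then $\mathcal E(C)=-w(C)$. If $C$ contains a cycle or is not a whole component of $\{\eta=-1\}$, then $\mathcal E(C)\ge b|C|$. In the remaining case $\mathcal E(C)=-w_{|C|}>0$. The components of $\{\eta=-1\}$ have bounded size, so
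\[
H(\sigma)-H(\eta)=-\sum_ow(o)n_o+2\sum_{e=\{o,o'\}}n_on_{o'}+\mathcal R(\sigma).
\]
The remainder $\mathcal R$ is a sum of nonnegative local terms, vanishes at $\sigma^\pm$, and is at least $c_1N(\sigma)$.

Now write each weight as the sum of its loads, plus the excess \eqref{eq:resid} at a center. Up to an additive constant, the edge $e=\{o,o'\}$ contributes $y_e(1-n_o-n_{o'})+2n_on_{o'}$. This is zero if $e$ is not broken. Otherwise it is $y_e$ or $2-y_e\ge y_e$. In both networks the excess at hub $x$ contributes, up to a constant, $\frac D2\deg x-U$ times the indicator that $x$ has sign $-$. This proves \eqref{eq:energy}.

For each link in $\partial W$, the path through it from center to center contains a broken edge. An edge of a link lies on at most one of these paths and has load at least $D/2$. An edge inside a hub lies on at most $d$ of them and has load at least $dD/2$. This proves \eqref{eq:cut}.
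\end{proof}

\subsection{Phase transition and Peierls argument}

No symmetry relates $\sigma^+$ and $\sigma^-$. We therefore use the switches to balance the free energies of the two phases in every region, up to a boundary term. Put
\[
\kappa=dD-U .
\]

Let $M$ be the matrix with columns $2v_q$. The \emph{cell} $z\in\Z^d$ is the set of sites in $M(z+[-\frac14,\frac34)^d)$. We take $\ell_0$ so large that Lemma~\ref{lem:geom} and the following facts hold for $\ell\ge\ell_0$. For $\mathsf G_k$ these facts are immediate. The cell $z$ contains the hubs $2z+\{0,1\}^d$. On this cell, $\eta^\xi$ and $\sigma^\pm$ depend only on $\xi_z$. Bonds join only cells at sup-distance at most one. Distances and connectedness for cells always refer to the sup-norm.

The cell $z$ is \emph{$\pm$-correct} if $\sigma=\sigma^\pm$ on all cells within distance one of $z$. It is \emph{incorrect} if it is neither. Any two objects meeting these $3^d$ cells are joined by a path of bounded length in the contact graph, whatever $\xi$ is. So there is a broken edge or a stray site within bounded distance of each incorrect cell. Consequently there is $c_2>0$, uniform in $\xi$ and near the balance point, with
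\begin{equation}\label{eq:incorrect}
\tfrac25B(\sigma)+c_1N(\sigma)\ge2c_2\,|\{\text{incorrect cells}\}| .
\end{equation}
Since $\kappa=0$ at the balance point, it suffices for Theorem~\ref{thm:sing} to treat parameters with
\begin{equation}\label{eq:kappa}
0<(2^d+1)\kappa\le\min\{c_2,D/10\},
\end{equation}
and to obtain a threshold for $\beta$ which is locally uniform in them.

\begin{proof}[Proof of Theorem~\ref{thm:sing}]
\emph{Step 1: Contours.} Let $\#\in\{+,-\}$, and let $S$ be a nonempty finite connected set of cells. A \emph{contour} of type $\#$ with \emph{support} $S$ is a configuration $\sigma$ which equals $\sigma^\#$ outside a finite set and whose set of incorrect cells is $S$. Let $V(\sigma)$ be the set of its $(-\#)$-correct cells. It is a union of finite components of $S^c$.

For a finite set $V$ of cells with connected complement, let $Z^\#(V)$ be the sum of $e^{-\beta(H(\sigma)-H(\sigma^\#))}$ over all $\sigma$ which equal $\sigma^\#$ outside $V$ and have no incorrect cell within distance one of $V^c$. Define
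\begin{equation}\label{eq:K}
K^\#(S)=\sum_{\sigma}e^{-\beta(H(\sigma)-H(\sigma^\#))}\,\frac{Z^{-\#}(V(\sigma))}{Z^{\#}(V(\sigma))},
\end{equation}
where the sum is over the contours of type $\#$ with support $S$. The usual iteration over external contours \cite[Sections 7.2--7.3]{FV17} gives
\begin{equation}\label{eq:polymer}
Z^\#(V)=\sum_{\{S_1,\dots,S_m\}}\ \prod_{p=1}^mK^\#(S_p).
\end{equation}
The sum is over families of supports at distance larger than one from each other and from $V^c$. Moreover, the external supports have the same law in the spin model and in this polymer model. The iteration is purely combinatorial. It uses that bonds join only adjacent cells and that $\sigma^+\neq\sigma^-$ on each cell, and it does not need translation invariance.

The weight $K^\#(S)$ depends only on the switches within distance one of $S$ and in the finite components of $S^c$.

\emph{Step 2: Truncated free energies.} Put $\tilde K^\#(S)=\min\{K^\#(S),e^{-c_0|S|}\}$, and let $\tilde Z^\#(V)$ be \eqref{eq:polymer} with these weights. We fix $c_0=c_0(d)$ so large that two things hold. First, the sum of $e^{-c_0|S|}$ over all supports which contain or surround the cell $0$ is at most $\frac13$. Second, the cluster expansion of \cite{KP86} (see also \cite[Chapter 5]{FV17}) applies in the form
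\[
\log\tilde Z^\#(V)=\sum_{\cS}\varphi(\cS)\prod_{S\in\cS}\tilde K^\#(S),\qquad\quad
\sum_{\cS:\ z\in\bigcup\cS}|\varphi(\cS)|\prod_{S\in\cS}e^{-c_0|S|}\le1\quad\text{for all }z.
\]
Here clusters $\cS$ are finite multisets of supports with connected union, and the coefficients $\varphi$ do not depend on the weights. The first sum is over the clusters at distance larger than one from $V^c$.

Order the cells lexicographically. Say that $\cS$ is \emph{anchored} at $z$ if $z$ is the last cell within distance one of $\bigcup\cS$. In that case $\bigcup\cS$ contains $z-(1,\dots,1)$. Let $f_z^\#$ be the sum of the terms of all clusters anchored at $z$. Then $|f^\#_z|\le1$. By Step 1, $f^\#_z$ is a continuous function of $\xi$ which depends only on the $\xi_{z'}$ with $z'\le z$.

Let $V=V(\sigma)$ for a contour with support $S$. Every cluster contributing to $\log\tilde Z^\pm(V)$ is anchored in $V$. A cluster which is anchored in $V$ but does not contribute comes within distance one of both $V$ and $V^c$. Being connected, it contains a cell within distance one of $S$. Therefore
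\begin{equation}\label{eq:bulk}
\Big|\log\tilde Z^\pm(V)-\sum_{z\in V}f_z^\pm\Big|\le3^d|S| .
\end{equation}

\emph{Step 3: Choice of the switches.} Assume $\beta\ge2/\kappa$, and put
\[
m_z=2^d\kappa-D\xi_z,\qquad\psi_z=(f_z^+-f_z^-)/\beta ,
\]
so that $|\psi_z|\le\kappa$. We claim that there are $\xi$ and $(F_z)_{z\in\Z^d}$ with
\begin{equation}\label{eq:F}
F_z-F_{z-e_1}=m_z+\psi_z,\qquad|F_z|\le\tfrac35D\qquad\text{for all }z .
\end{equation}
Take a finite box of cells, and set $\xi=0$ and $F=0$ outside it. Go through the box in lexicographic order. At $z$, set $\xi_z=1$ if $F_{z-e_1}>D/2$, and $\xi_z=0$ otherwise. Now $\psi_z$ is determined, and we define $F_z$ by the equation in \eqref{eq:F}. By \eqref{eq:kappa}, the increment lies in $[0,D/10]$ if $\xi_z=0$, and in $[-D,-9D/10]$ if $\xi_z=1$. So $F$ stays in $[-D/2,3D/5]$. Let the box grow to $\Z^d$ and pass to a convergent subsequence. Continuity of $\psi_z$ gives \eqref{eq:F}. We fix this $\xi$.

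\emph{Step 4: The Peierls bound.} Let $\sigma$ be a contour of type $\#$ with support $S$. Put $V=V(\sigma)$, let $W$ be the set of hubs of sign $-\#$, and define
\[
\chi_z=\tfrac12\big(\one(2z\in W)+\one(2z+e_2\in W)\big).
\]
Then $\chi=1$ on $V$, and $\chi=0$ outside $S\cup V$. In a correct cell all $2^d$ hubs have the same sign. Hence
\[
\sum_{x\in W}\big(\tfrac D2\deg x-U\big)=\kappa|W|-D\sum_z\xi_z\chi_z
\]
differs from $\sum_z\chi_zm_z$ by at most $2^d\kappa|S|$. By \eqref{eq:F} and summation by parts,
\[
\sum_z\chi_zm_z=\sum_zF_z(\chi_z-\chi_{z+e_1})-\sum_z\chi_z\psi_z .
\]
All links in direction $e_1$ are present, so $\sum_z|\chi_z-\chi_{z+e_1}|\le\frac12|\partial W|$. By \eqref{eq:cut}, the first sum on the right is at most $\frac3{10}D|\partial W|\le\frac35B(\sigma)$ in absolute value. The second differs from $\sum_{z\in V}\psi_z$ by at most $\kappa|S|$. Inserting this in \eqref{eq:energy}, and using \eqref{eq:incorrect} and \eqref{eq:kappa}, we get
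\begin{equation}\label{eq:peierls}
\beta\big(H(\sigma)-H(\sigma^\#)\big)\ge\beta c_2|S|-\sum_{z\in V}\big(f_z^\#-f_z^{-\#}\big).
\end{equation}

We now show that $K^\pm(S)\le e^{-c_0|S|}$ for all $S$. We use induction on the number of cells contained in or surrounded by $S$. The supports which occur in $Z^\pm(V(\sigma))$ have a smaller such number, so $Z^\pm(V(\sigma))=\tilde Z^\pm(V(\sigma))$. The volume terms in \eqref{eq:bulk} and \eqref{eq:peierls} cancel. So each summand of \eqref{eq:K} is at most $\exp(-(\beta c_2-2\cdot3^d)|S|)$. A contour of given type and support is determined by its restriction to the support. Thus there are at most $2^{c_3|S|}$ summands, where $c_3$ is the number of sites in a cell. The bound follows as soon as
\[
\beta c_2\ge2\cdot3^d+c_3\log2+c_0 .
\]

\emph{Step 5: Two Gibbs measures.} Let $V$ be a large box of cells. The measure with partition function $Z^\#(V)$ is the Gibbs distribution with boundary condition $\sigma^\#$ in the cells at distance larger than two from $V^c$. If the cell $0$ is not $\#$-correct, then an external support contains or surrounds it. By \eqref{eq:polymer}, a given support $S$ is external with probability at most $K^\#(S)\le e^{-c_0|S|}$. So the cell $0$ is $\#$-correct with probability at least $\frac23$. Limit points as $V\uparrow\Z^d$, for $\#=+$ and for $\#=-$, are distinct Gibbs measures for $\eta^\xi$. The two conditions imposed on $\beta$ are locally uniform in $(a,b)$.
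\end{proof}

\section{Proofs for the time-evolved measures}\label{sec:dyn}

\subsection{From the constrained model to the Gibbs property}

The following criterion goes back to \cite{EFHR02}. We give a proof which allows empty sites, biased flips and any initial measure admitted by $\gamma$.

\begin{lemma}\label{lem:crit}
Let $t>0$, and consider the constrained model with the parameters \eqref{eq:ab}.
\begin{enumerate}
\item[(i)] If it has a unique Gibbs measure for every $\eta\in\Omega$, then $\mu_t$ is Gibbs.
\item[(ii)] If $u_+,u_->0$ and it has several Gibbs measures for some $\eta\in\{-1,1\}^{\Z^d}$, then $\mu_t$ is non-Gibbs.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\E$ denote expectation for the joint law of the configurations $\omega$ at time $0$ and $\eta$ at time $t$. Let $\nu_\Lambda^\eta(\cdot|\zeta)$ be the constrained Gibbs distribution in $\Lambda$ with an arbitrary boundary condition $\zeta\in\Omega$. Given $\eta$ and $\omega_{\Lambda^c}$, the law of $\omega_\Lambda$ is $\nu^\eta_\Lambda(\cdot|\omega)$. So for a function $f$ of $\omega_\Lambda$ and finite $\Lambda'\supset\Lambda$,
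\begin{equation}\label{eq:sandwich}
\min_\zeta\nu_\Lambda^\eta(f|\zeta)\le\E(f|\eta_{\Lambda'})\le\max_\zeta\nu_\Lambda^\eta(f|\zeta).
\end{equation}
For finite $\Delta$, put
\[
G(\eta_\Delta|\omega)=\sum_{\omega'_\Delta}\gamma_\Delta(\omega'_\Delta|\omega)\prod_{i\in\Delta}p_t(\omega'_i,\eta_i).
\]
This is a strictly positive local function of $\omega_{\Delta^c}$. By the DLR equation, $\mu_t(\eta_\Delta|\eta_{\Lambda\setminus\Delta})$ is an average of its values and hence bounded away from zero. In particular $\mu_t$ has full support. The same equation gives
\begin{equation}\label{eq:ratio}
\frac{\mu_t(\eta'_\Delta|\eta_{\Lambda\setminus\Delta})}{\mu_t(\eta_\Delta|\eta_{\Lambda\setminus\Delta})}=\E\Big(\frac{G(\eta'_\Delta|\omega)}{G(\eta_\Delta|\omega)}\,\Big|\,\eta_\Lambda\Big).
\end{equation}

(i) For local $f$, the difference of the two bounds in \eqref{eq:sandwich} tends to zero as $\Lambda\uparrow\Z^d$, uniformly in $\eta$. Otherwise compactness would give a limiting $\eta$ with two Gibbs measures. By \eqref{eq:ratio}, the probabilities $\mu_t(\eta_\Delta|\eta_{\Lambda\setminus\Delta})$ converge uniformly. The limits are continuous, and by martingale convergence they are versions of the conditional probabilities of $\mu_t$. They are consistent almost surely, hence everywhere by continuity and full support. So they form a quasilocal specification.

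(ii) For $\eta\in\{-1,1\}^{\Z^d}$ the constrained model is an Ising ferromagnet. Its field is $u_+/2$ where $\eta=1$ and $-u_-/2$ where $\eta=-1$. By the FKG inequality it has a maximal and a minimal Gibbs measure $\nu^{\eta,+}$ and $\nu^{\eta,-}$, and both increase with $\eta$. Fix $\eta$ and $i$ with $\nu^{\eta,+}(\sigma_i)>\nu^{\eta,-}(\sigma_i)$. For finite $\Delta\ni i$, let $\eta^{\Delta,\pm}$ equal $\eta$ on $\Delta$ and $\pm1$ elsewhere. The Ising model in a constant non-zero field has a unique Gibbs measure \cite[Chapter 3]{FV17}, and changing finitely many fields preserves uniqueness. Boundary conditions containing zeros lie between the two constant ones. So \eqref{eq:sandwich} gives
\begin{equation}\label{eq:jump}
\lim_{\Lambda}\E\big(\omega_i\big|\eta^{\Delta,+}_\Lambda\big)\ge\nu^{\eta,+}(\sigma_i)>\nu^{\eta,-}(\sigma_i)\ge\lim_\Lambda\E\big(\omega_i\big|\eta^{\Delta,-}_\Lambda\big)
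\qquad\text{for all }\Delta .
\end{equation}

Suppose that $\mu_t$ has a quasilocal specification. Then $\mu_t(\cdot|\eta'_{\Lambda\setminus i})$ is an average of its single-site kernel, so it converges to a continuous function of $\eta'$. For $\eta'$ with $\eta'_i=\eta_i$ we have
\[
\frac{\mu_t(-\eta_i|\eta'_{\Lambda\setminus i})}{\mu_t(\eta_i|\eta'_{\Lambda\setminus i})}=\E\Big(\frac{p_t(\omega_i,-\eta_i)}{p_t(\omega_i,\eta_i)}\,\Big|\,\eta'_\Lambda\Big).
\]
The right side is an affine function of $\E(\omega_i|\eta'_\Lambda)$. It is not constant, since $p_t$ has determinant $e^{-rt}\neq0$ on $\{-1,1\}$. Hence $\lim_\Lambda\E(\omega_i|\eta'_\Lambda)$ is continuous at $\eta'=\eta$. This contradicts \eqref{eq:jump} as $\Delta\uparrow\Z^d$.
\end{proof}

\subsection{Repeated loss and recovery}

In each proof below we reparametrize time by a variable $s$, in such a way that the pair $(a,b)$ in \eqref{eq:ab} converges as $\beta\to\infty$, locally uniformly in $s$, to a parametrized line. Suppose that this line passes, in the order of time, through $2n+1$ pairs which are alternately singular and regular, starting with a singular one. Our singular pairs have $a<1$ and $b>0$, so $u_\pm>0$ near them. Lemma~\ref{lem:crit} then shows that the model is $n$-fold re-entrant for large $\beta$.

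For symmetric flips, $h=\theta\beta$ and $t=e^{-\beta s}$ with $s>0$, we have $u_\pm/\beta\to s\pm2\theta$. The limiting line is
\begin{equation}\label{eq:line}
a+b=\tfrac23+\delta,\qquad\text{where }\delta=\tfrac43-4\theta .
\end{equation}
Along it, $a=2d-s-2\theta$ increases with time and takes all values in $(0,1)$. On this line
\[
w_3=3a-3\delta,\qquad w_4=4a-\tfrac23-4\delta .
\]

\begin{proof}[Proof of Theorem~\ref{thm:one}]
Here $0<\delta<\frac1{24d}$. For $\mathsf G_3$ and $\mathsf G_4$, the function $dD-U=dw_k-a$ is increasing along \eqref{eq:line}. It vanishes at
\[
a_3=\frac{3d\delta}{3d-1}\in(0,4\delta)\qquad\text{and}\qquad a_4=\frac{d(\frac23+4\delta)}{4d-1}\in\big(\tfrac16,\tfrac14\big)
\]
respectively. At $a_k$ we have $0<w_k=a_k/d<b$, so $w_{k+1}<0$. Both are therefore balance points. By Theorem~\ref{thm:sing}, the pairs with $a$ slightly larger than $a_3$ or $a_4$ are singular. The pair with $a=4\delta<\frac16$ lies between them and is regular by Theorem~\ref{thm:reg}(i).
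\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:many}]
First consider the line \eqref{eq:line} with $\delta=0$. On it, $\rho=w_4/a=4-\frac2{3a}$ increases with $a$. The numbers $\rho_\ell=\ell/n_\ell$ increase to $\frac1{2d-1}$. Let $a_\ell$ be the value of $a$ at which $\rho=\rho_\ell$. For $\ell_0\le\ell<\ell_0+n$, choose $a'_\ell\in(a_\ell,a_{\ell+1})$ at which $\rho$ is irrational. By Theorem~\ref{thm:reg}(iii) the pairs $(a'_\ell,\frac23-a'_\ell)$ are regular. Regularity is an open property, so $(a'_\ell,\frac23+\delta-a'_\ell)$ is regular for all these $\ell$ and all small $\delta>0$.

Now fix such a $\delta$, and consider $\mathsf T_\ell$ for $\ell_0\le\ell\le\ell_0+n$. Along \eqref{eq:line},
\[
U=3\delta,\qquad D=n_\ell\big(4a-\tfrac23-4\delta\big)-\ell a .
\]
Thus $dD-U$ is affine and increasing in $a$, and its zero $a_\ell(\delta)$ tends to $a_\ell$ as $\delta\downarrow0$. At this zero $D=3\delta/d$. As $\delta\downarrow0$, moreover, $w_4\to\rho_\ell a_\ell>0$ and $b\to\frac23-a_\ell>\frac25$. So for small $\delta$ the side conditions hold and $a_\ell(\delta)$ gives a balance point. By Theorem~\ref{thm:sing} there are singular pairs immediately after each $a_\ell(\delta)$. For small $\delta$, these $n+1$ singular pairs alternate with the $n$ regular ones.
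\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:biased}]
(i) For $h=0$, $r_+=1$, $r_-=e^{-4\theta\beta}$ and $t=e^{-\beta s}$, we have $u_+/\beta\to s+4\theta$ and $u_-/\beta\to s$. The limiting line is again \eqref{eq:line}. Along it, $a=2d-s-4\theta$ increases with time and takes all values in $(0,1)$. So the two preceding proofs apply.

(ii) Fix $a>0$ with $a<\frac1{2dk(2k+1)}$ for all $3\le k\le n+3$, and put $\theta=d-a/2$. Let $t=\beta s$ with $0<s<2+a$. Then $p_t(1,1)$ and $p_t(-1,1)$ tend to one, while
\[
\beta^{-1}\log p_t(-1,-1)\to-s,\qquad\beta^{-1}\log p_t(1,-1)\to-4d .
\]
So on the limiting line the first parameter equals $a$, and $b=2+a-s$ decreases with time. For $\mathsf G_k$, the function $dD-U=d(2-kb)-a$ increases with time and vanishes at $b_k=(2-a/d)/k$. There $0<w_k=a/d<b_k$, so this is a balance point, and the pairs with $b$ slightly below $b_k$ are singular. Finally $b_k>\frac4{2k+1}>b_{k+1}$, and $(a,\frac4{2k+1})$ is regular by Theorem~\ref{thm:reg}(ii). Letting $k$ run from $3$ to $n+3$ gives $n+1$ singular pairs separated by $n$ regular ones.
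\end{proof}

\begin{remark}
The restrictions in Theorem~\ref{thm:many} to the Ising model and to $d\le4$ come only from Theorem~\ref{thm:reg}(iii), where one-site islands have to be excluded from $\cK$. We do not know whether they can be removed. For symmetric flips, our results also leave open whether the transitions are sharp when $h/\beta$ is small or zero.
\end{remark}

\end{document}
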